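\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\g{\gamma}
\def\e{\varepsilon}
\def\d{\,\mathrm{d}}
\def\D{\mathscr D}
\def\ind{\mathbf 1}
\def\ls{\lesssim}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Landau equation beyond the Prodi-Serrin scaling]
{A priori estimates for the Landau equation beyond the Prodi-Serrin scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove propagation and appearance of $L^p$-norms for the spatially homogeneous Landau equation under a criterion which is supercritical, by a power, with respect to the Prodi-Serrin scaling. The result holds for every $d\ge3$ and every $\g\in[-d,-2)$. For Coulomb interactions, a weighted bound in $L^\infty_t(L^q_v)$ is sufficient for some $q<\frac d2$. The endpoint Prodi-Serrin criterion follows, without smallness and with polynomial bounds. In dimension $d\ge5$ we deduce unconditional estimates for a range of $\g<-4$, where the Fisher information is supercritical.
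\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The spatially homogeneous Landau equation}
This paper deals with regularity criteria for the equation
\begin{equation}\label{eq:L}
\partial_tf=\nabla\cdot\int_{\R^d}a(v-v_*)\big(f_*\nabla f-f\nabla f_*\big)\d v_*,\qquad f(0,\cdot)=f_{\rm in},
\end{equation}
where $f_*=f(t,v_*)$, $a(z)=|z|^{\g+2}\Pi(z)$, and $\Pi(z)$ is the orthogonal projection on $z^\perp$. Throughout,
$$d\ge3,\qquad -d\le\g<-2,\qquad s:=|\g|-2\in(0,d-2].$$
The Coulomb case is $\g=-d$.

\subsection{Notations and class of solutions}
We set $b=\nabla\cdot a=-(d-1)|z|^\g z$ and $c=-\nabla\cdot b$. Thus $c$ is a positive multiple of $|z|^\g$, or of the Dirac mass if $\g=-d$. The convolutions of $a,b,c$ with $f$ are denoted by $\mathcal A[f]$, $b[f]$, $c[f]$. We write $\br v=\sqrt{1+|v|^2}$, $\mathbf m_\nu(t)=\int f\br v^\nu\d v$, and $f(E)=f(t,E)=\int_Ef\d v$. The Morrey norm
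$$\|g\|_{\mathcal M^q}=\sup_{x\in\R^d,\ 0<\rho\le1}\rho^{\frac dq-d}\int_{B(x,\rho)}|g|\d v,\qquad q>1,$$
is controlled by the norm of $L^q$, and by that of the weak space $L^{q,\infty}$.

Our results are \emph{a priori} estimates. A \emph{solution} is a positive function $f\in\mathscr C^1([0,T];\mathscr S(\R^d))$ satisfying \eqref{eq:L}, and no estimate depends on this qualitative regularity. Mass and energy are conserved and the entropy is nonincreasing. We use two facts from \cite[Appendix A]{ABDL}. Each moment $\mathbf m_\nu$ is propagated on bounded time intervals, and
\begin{equation}\label{eq:coer}
\mathcal A[f](v)\ge K_0\br v^\g\,\mathrm{Id},
\end{equation}
with $K_0>0$ depending only on $d,\g$ and the mass, energy and entropy of $f_{\rm in}$.

\subsection{Known results}
Extending a criterion of Silvestre \cite{Sil}, Alonso, Bagland, Desvillettes and Lods \cite{ABDL} proved that $L^p$-norms are propagated and created as soon as
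\begin{equation}\label{eq:PS}
\br\cdot^{|\g|}f\in L^r([0,T];L^q(\R^d)),\qquad \frac2r+\frac dq=2+d+\g,\qquad 1<r<\infty .
\end{equation}
They also treated $r=1$. At the endpoint $r=\infty$ they need the norm to be small compared with $K_0$, and they ask for an analogue of the results of Escauriaza, Seregin and \v Sver\'ak \cite{ESS} and Tao \cite{Tao} on the Navier-Stokes equations. Related conditional results are in \cite{GG,BGS}.

In dimension $3$ no criterion is needed any more for smooth solutions. Guillen and Silvestre \cite{GS} showed that the Fisher information $I(f)=\int|\nabla f|^2/f$ is nonincreasing, and estimates for rough data followed \cite{GGL,Ji2,DGGL,Xu}. Their argument, presented in any dimension in \cite{Vil}, and the constant computed by Ji \cite{Ji1} give
\begin{equation}\label{eq:Fisher}
I(f(t))\le I(f_{\rm in})\qquad\text{if}\quad\g^2\le4\Big(d+3-\frac1{d-1}\Big).
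\end{equation}
However, $I$ controls the $L^{\frac d{d-2}}$-norm, which is the endpoint of \eqref{eq:PS} for $\g=-4$ and is supercritical for $\g<-4$. For $\g<-4$ we know of no criterion going beyond the scaling of \eqref{eq:PS}.

\subsection{Main results of the paper}
If $f$ is a solution, so is $\mu f(\mu\lambda^{-d-\g}t,\lambda v)$ for all $\mu,\lambda>0$. In particular, for each $\kappa$, the map $f\mapsto\lambda^{\kappa+d+\g}f(\lambda^\kappa t,\lambda v)$ preserves the equation. It preserves the norm of $L^r_t(L^q_v)$ when
\begin{equation}\label{eq:kappa}
\frac\kappa r+\frac dq=\kappa+d+\g .
\end{equation}
The Prodi-Serrin scaling $\kappa=2$ is the one that keeps the size of the diffusion matrix fixed. Larger values of $\kappa$ are supercritical. We show that some of them are admissible.

\begin{theo}[\textbf{\textit{Supercritical Prodi-Serrin criterion}}]\label{theo:main}
Let $d\ge3$ and $\g\in[-d,-2)$. There is $\delta\in(0,\frac s2]$, depending only on $d$ and on a positive lower bound for $s$, with the following property. Let
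$$2\le\kappa\le2+\frac\delta{10},\qquad 1<r\le\infty,$$
and let $q$ be given by \eqref{eq:kappa}. For a solution $f$ on $[0,T]$, set
$$M=1+\big\|\br\cdot^{\frac{\kappa|\g|}2}f\big\|_{L^r([0,T];\mathcal M^q)},\qquad \vartheta=\frac{\kappa-2}\delta+\frac1{r-1},\qquad \frac1r+\frac1{r'}=1 .$$
Then the following holds for every $p\in(1,\infty)$, with constants $C$ depending on $d,\g,r,p,T$ and on the mass, energy and entropy of $f_{\rm in}$.
\begin{enumerate}[(a)]
\item \textbf{(Propagation of $L^p$-norms).} If $\frac d{d+\g+2}<p_0<\infty$, then
$$\sup_{t\in[0,T]}\|f(t)\|_p\le C\|f_{\rm in}\|_p,$$
where $C$ depends in addition on $p_0$, $M$ and $\|\br\cdot^{|\g|}f_{\rm in}\|_{p_0}$.
\item \textbf{(Appearance of $L^p$-norms).} With $\nu=\frac{|\g|d}2(1-\frac1p)$,
$$\|f(t)\|_p\le C\Big(M^{\frac{20r'}\delta}\,t^{-1-10\vartheta}\Big)^{\frac d2(1-\frac1p)}\sup_{[0,T]}\mathbf m_\nu,\qquad t\in(0,T].$$
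\end{enumerate}
\end{theo}

\begin{rmq}
For $\kappa=2$ and $r=\infty$ this is the endpoint of \eqref{eq:PS}. No smallness is required, a weak Lebesgue norm suffices, and the bound in (b) is polynomial in that norm. The weight, the moment $\nu$ and the rate $t^{-\frac d2(1-\frac1p)}$ are those of \cite{ABDL}. For $\kappa>2$, $r=\infty$ and $\g=-d$ one has $q=\frac d\kappa<\frac d2$. Under \eqref{eq:PS} itself, the estimates of \cite{ABDL} are more precise near $t=0$.
\end{rmq}

\begin{cor}[\textbf{\textit{Unconditional estimates}}]\label{cor:main}
For each $d\ge4$ there is $\g_d<-4$ such that the following holds for $\g\in[-d,-2)$ with $\g>\g_d$. For every solution, every $p\in(1,\infty)$ and $0<t_*<T$, the quantity $\sup_{[t_*,T]}\|f(t)\|_p$ is bounded in terms of $d,\g,p,t_*,T$ and of the mass, energy, entropy, Fisher information and one sufficiently high moment of $f_{\rm in}$.
\end{cor}

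This covers Coulomb interactions in dimension $4$ and, for each $d\ge5$, an interval of exponents below $-4$.

\subsection{Strategy of the proof}
Mass concentrated at one scale increases the diffusion at all smaller scales. We show that a concentration can pass through a scale only if that scale contributes a fixed fraction of the total diffusivity. The diffusivity must therefore grow like a power of the inverse scale, and this produces the gain $\kappa>2$.

It is essential that this fraction be independent of every norm of $f$. This is ensured by Proposition \ref{prop:transport}, which bounds the transport caused by the collisions inside a ball in terms of the mass of the ball alone. The obstruction comes from small, nearly Maxwellian clusters. They dissipate almost no entropy, but create arbitrarily large errors when the entropy is localized. We remove these errors with a time-dependent Lipschitz map that collapses the clusters to points.

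Several ingredients have precedents. Truncated and local entropy inequalities were used for partial regularity in \cite{GGIV,GIJV}. The recovery of $\nabla f$ from the entropy dissipation in Lemma \ref{lem:log} follows Desvillettes \cite{Des}. The extra smoothing due to the nonlinear diffusion was studied for a model equation in \cite{CGG}. For the Navier-Stokes equations, contributions of many scales are accumulated in \cite{Tao}, and the resulting bounds are turned into slightly supercritical ones in \cite{BP}. Our last step uses an $\e$-Poincar\'e inequality as in \cite{GG,ABDL}.

\subsection{Organization of the paper}
Section \ref{sec:transport} proves the transport estimate, and Section \ref{sec:Morrey} derives from it a subcritical Morrey bound. The main results are proved in Section \ref{sec:Lp}. Section \ref{sec:comm} discusses weights and what remains open.

\section{Transport of mass by local collisions}\label{sec:transport}

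In this section implicit constants depend only on $d$. We set $\sigma=\frac1{8d}$ and $B_R=B(0,R)$.

\begin{prop}\label{prop:transport}
Let $0<\tau\le1$ and let $f$ be a solution such that, for $t\in[0,\tau]$,
\begin{equation}\label{eq:hyp}
f(t,B_8)\le1,\qquad\tau\le\int_{|v|>8}f|v|^{-s}\d v\le\frac1\tau .
\end{equation}
Set $\mathcal L\varphi=\mathcal A[f\ind_{|v|>8}]:D^2\varphi+2b[f\ind_{|v|>8}]\cdot\nabla\varphi$. Then, for $\varphi\in\mathscr C^2_c(B_1)$,
\begin{equation}\label{eq:transport}
\Big|\int\big(f(\tau)-f(0)\big)\varphi\d v-\int_0^\tau\!\!\int f\,\mathcal L\varphi\d v\d t\Big|\ls\tau^\sigma\|\varphi\|_{\mathscr C^2}.
\end{equation}
\end{prop}

We assume \eqref{eq:hyp} for the rest of the section.

\subsection{Two consequences of the entropy dissipation}
Write $u=\log f$, $z=v-v_*$, $F=ff_*$ and $|\xi|_a^2=a(z)\xi\cdot\xi$. Let $0<\theta\le\theta_0$, with $\theta_0(d)$ small. Let $\eta=\eta_0(|z|/\theta)$, where $\eta_0$ is smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Fix $\beta\in[1,5]$ and define, at each time,
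\begin{gather*}
N=\theta^{-2s-2}+\tau^{-1},\qquad
\D(E)=Nf(E)+\iint_{v\in E}F\Big(\eta|\nabla u-\nabla u_*|_a^2+(1-\eta)|\nabla u|_a^2\Big),\\
X=N+\D(B_{\beta+\theta}),\qquad\Xi=X^{1-\sigma}N^\sigma .
\end{gather*}
By \eqref{eq:hyp}, for $v\in B_6$,
\begin{equation}\label{eq:far}
\int_{|z|\ge\theta^2}f_*|z|^{-s}\d v_*+\int_{|z|\ge\theta/2}f_*|z|^{-s-2}\d v_*\ls N .
\end{equation}
Let $g=\nabla u-\eta\nabla u_*$. By convexity, $\iint_{v\in E}F|g|_a^2\le\D(E)$. Since $a(z)z=0$, multiplication by a radial cutoff commutes with taking the divergence of $a$. Hence, for a function $\psi(v)$ and a vector field $Y(v)$, both Lipschitz with compact support, and for $R>0$,
\begin{align}
\int\psi\,\partial_tf&=-\iint F\,\nabla\psi\cdot ag+\iint(1-\eta)F\,\nabla\psi\cdot b,\label{eq:weak}\\
-\iint_{|z|>R}F\,Y\cdot ag&=\iint_{|z|>R}F\big(a:\nabla Y+(1+\eta)\,b\cdot Y\big).\label{eq:ipp}
\end{align}

The first lemma says that a cluster which is heated from outside dissipates entropy.

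\begin{lem}\label{lem:heat}
There is $L=L(d)\ge100$ such that, if $B(x,2L^d\lambda)\subset B_8$ and $f(B(x,L\lambda))\le2L^sf(B(x,\lambda))$, then for every integer $n\ge2$,
$$f(B(x,\lambda))\int_{|v-x|>nL^d\lambda}f\,|v-x|^{-s}\d v\ls\big(\lambda^2+2^{-n}\lambda^{-s}\big)\,\D(B(x,L\lambda)).$$
\end{lem}

\begin{proof}
Translate $x$ to the origin. Set $m=f(B_\lambda)\le\D(B_\lambda)$ and $P_k=\int_{|v|>kL^d\lambda}f|v|^{-s}$. If $P_{k+1}<\frac12P_k$ for $1\le k<n$, then $P_n\le2^{2-n}(P_1-P_2)\ls2^{-n}\lambda^{-s}$ and we are done.

Otherwise choose $k<n$ with $P_{k+1}\ge\frac12P_k$, and set $R=(k+\frac12)L^d\lambda$. For $v\in B_{L\lambda}$, the integral $\int_{|z|>R}f_*|z|^{-s}$ is comparable to $P_k$, uniformly in $L$. With $y=v/\lambda$, take $Y=\lambda\,y\br y^{1-d}\chi(y/L)$, where $\chi$ is a cutoff equal to $1$ on $B_{1/2}$ and supported in $B_1$. Since $\Pi(z)$ has rank $d-1$,
$$\Pi(z):\nabla_y\big(y\br y^{1-d}\big)\ge(d-1)\br y^{-1-d}.$$
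The derivative of the cutoff and the term $b\cdot Y$ are $O(L^{1-d}|z|^{-s})$. So the right side of \eqref{eq:ipp} is at least $P_km\,(C^{-1}-CL^{1-d+s})$, with $C$ independent of $L$. As $1-d+s\le-1$, this is $\gtrsim P_km$ for $L$ large. The left side is $\ls\lambda(P_km\,\D(B_{L\lambda}))^{1/2}$. Therefore $mP_n\le mP_k\ls\lambda^2\D(B_{L\lambda})$.
\end{proof}

The second lemma takes care of the logarithms in the entropy.

\begin{lem}\label{lem:log}
For every bounded $G\ge0$ on $B_\beta$,
$$\int_{B_\beta}f(1+u^2)\,G\ls\log^2X\ \|G\|_\infty^\sigma\Big(\int_{B_\beta}fG\Big)^{1-\sigma}.$$
\end{lem}

\begin{proof}
Consider a line through a point $v_0$. Let $\Pi_0$ be the projection orthogonal to it, and $y=\Pi_0(v-v_0)$. Use \eqref{eq:ipp} with $R=1$ and $Y=\chi\rho\,y(\rho^2+|y|^2)^{-1/2}$, where the cutoff $\chi$ equals $1$ on $B_\beta$ and is supported in $B_{\beta+\theta}$. The Jacobian of $\rho y(\rho^2+|y|^2)^{-1/2}$ is a nonnegative matrix, and is $\gtrsim\Pi_0$ for $|y|\le\rho$. Moreover $\Pi(z):\Pi_0\ge d-2$. With the lower bound in \eqref{eq:hyp} we obtain
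$$f(B_\beta\cap\{|y|\le\rho\})\ls\tau^{-1}\rho\big((XN)^{1/2}+N\theta^{-1}\big)\ls\rho X^3 .$$
Let $\mu=f(B_\beta)\le1$. Half of this mass is thus at distance $\gtrsim\mu X^{-3}$ from any given line. Consequently, for $v\in B_\beta$,
$$\mathbb A(v):=\int_{|z|<12}f_*|z|^2\Pi(z)\d v_*\gtrsim\mu^3X^{-6}\,\mathrm{Id}.$$
On the other hand,
$$\mathbb A\nabla f=\int_{|z|<12}F|z|^2\Pi g\d v_*+f\int\eta|z|^2\Pi\nabla f_*\d v_* .$$
The first term has $L^1(B_\beta)$-norm $\ls X$ by the Cauchy-Schwarz inequality. The second is $O(f)$ after an integration by parts. Sobolev's inequality gives $\|f\|_{L^{d/(d-1)}(B_\beta)}\ls\mu^{-3}X^7$. The mass $\mu_\xi=f(B_\beta\cap\{u>\xi\})$ therefore satisfies
$$\mu_\xi^{4d-1}\le\mu^{3d}\mu_\xi^{d-1}\ls X^{7d}e^{-\xi}.$$
Since $f(1+u^2)^{1/\sigma}$ is bounded on $\{f\le1\}$, it follows that $\int_{B_\beta}f(1+u^2)^{1/\sigma}\ls(\log X)^{2/\sigma}$. H\"older's inequality concludes the proof.
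\end{proof}

\subsection{Collapsing the isolated clusters}
Let $A=16(d+1)$. We choose $\e=\e(d)$ small, and then $\theta_0$ small. For $j\ge0$ put
$$\lambda_j=\theta^2L^{-j},\qquad K_j=\lambda_j^{-\e},\qquad\rho_j=K_j^2\lambda_j,\qquad R_j=K_j^3\lambda_j,$$
so that $\sum_jR_j\le\theta/100$. Let $j^*>j$ be the least integer with $\lambda_{j^*}\le K_j^{-A}\lambda_j$. We drop the index $j$ when it is fixed. All the powers of $K$ below have exponents bounded in terms of $d$, so by the choice of $\e$ they are at most $\lambda^{-1/4}$.

We construct maps $T_j(t,\cdot):\R^d\to\R^d$, $j\ge1$, by downward induction. They equal the identity for large $j$, and satisfy
\begin{equation}\label{eq:T}
|T_j-\mathrm{id}|\le\rho_j,\qquad\mathrm{Lip}(T_j)\le\frac{K_j}{K_j-1}.
\end{equation}
The compositions $U_j=T_{j+1}\circ T_{j+2}\circ\cdots$ then satisfy $|U_j-\mathrm{id}|\le\rho_j/4$ and $\mathrm{Lip}(U_j)\le2$.

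Fix smooth functions $\zeta$ and $S$ with values in $[0,1]$, such that $\zeta=1$ on $B_4$, $\operatorname{supp}\zeta\subset B_5$, $S=1$ on $[0,10]$ and $S=0$ on $[20,\infty)$. Suppose that $T_i$ is known for $i>j$. For $x\in\lambda_j\mathbb Z^d$ set
\begin{gather*}
\phi_x(v)=\zeta^2\Big(\frac{U_{j^*}(v)-x}R\Big),\qquad m_x=\int f\phi_x,\qquad e_x=\int f\phi_x\frac{|v-x|^2}{K^2\lambda^2},\\
h_x=S\Big(\frac{e_x+\lambda^{d-1/2}}{m_x}\Big).
\end{gather*}
Note that $\ind_{B(x,3R)}\le\phi_x\le\ind_{B(x,6R)}$. We call $x$ \emph{active} if $h_x>0$. Since $m_x\ls\|f\|_\infty R^d$, no point is active for large $j$, which starts the induction. For an active point, Chebyshev's inequality gives
\begin{equation}\label{eq:core}
\tfrac45m_x\le f(B(x,10K\lambda))\le f(B(x,3R))\le m_x,\qquad m_x\ge\lambda^d .
\end{equation}
Let $x,x'$ be active with $|x-x'|\le2R$. By \eqref{eq:core}, $m_x$ and $m_{x'}$ are comparable, and the balls $B(x,10K\lambda)$, $B(x',10K\lambda)$ must intersect. The active points therefore split into groups of diameter at most $20K\lambda$, at mutual distances larger than $2R$. Each group has $O(K^d)$ points. Let $\Gamma(y)=y$ for $|y|\ge R$ and $\Gamma(y)=\frac K{K-1}(|y|-\rho)_+\frac y{|y|}$ for $|y|\le R$. We define
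$$\omega_x=\frac{h_x}{\max\big(1,\sum_{|x'-x|\le2R}h_{x'}\big)},\qquad T_j(v)=v+\sum_x\omega_x\big(x+\Gamma(v-x)-v\big).$$
Locally, $T_j$ is a convex combination of the identity and of the maps $x+\Gamma(\cdot-x)$ of a single group. This proves \eqref{eq:T}. If $h_x=1$, the weights of its group add up to $1$, so
\begin{equation}\label{eq:flat}
h_x=1\text{ at level }j\quad\Longrightarrow\quad U_i\text{ is constant on }B(x,\rho_j/2)\text{ for all }i<j .
\end{equation}
All these objects are locally Lipschitz in time. For almost every $t$, the derivatives $\dot h_x,\dot\omega_x$ vanish at inactive points, and
\begin{equation}\label{eq:dtU}
|\partial_tU_i|\le2\sum_{j>i}V_j,\qquad V_j=\rho_j\sum_{x\in\lambda_j\mathbb Z^d}|\dot\omega_x|\,\ind_{B(x,2R_j)} .
\end{equation}

We now estimate the collisions which are not collapsed. Let
$$\mathcal N_i=\{(v,v_*):\ U_i\text{ is not constant on }B(v,2|z|)\},\qquad\mu_j(v)=\lambda_j^{-s}f(B(v,\lambda_j)).$$
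Let $x_j(v)$ be a point of $\lambda_j\mathbb Z^d$ nearest to $v$. For $j\ge1$, set $G_j(v)=\mu_j(v)$ if both $\mu_{j-1}(v)\le2\mu_j(v)$ and $h_{x_j(v)}<1$, and $G_j(v)=0$ otherwise.

\begin{lem}\label{lem:static}
For $i\ge0$ and $j\ge1$,
\begin{equation}\label{eq:static}
\int_{|z|<\lambda_i}\ind_{\mathcal N_i}\,f_*|z|^{-s}\d v_*\ls\mu_i(v)+\sum_{k>i}G_k(v),\qquad\int_{B_{\beta+\theta/2}}fG_j\ls\lambda_j^{3/2}X .
\end{equation}
\end{lem}

\begin{proof}
Let $l>i$ be the first index with $h_{x_l(v)}=1$, or $l=\infty$ if there is none. By \eqref{eq:flat}, only $|z|>\lambda_l$ contributes to the first integral, which is thus $\ls\sum_{i\le k<l}\mu_k$. This sum is finite, and $\mu_k\le G_k+\frac12\mu_{k-1}$ for $i<k<l$. The first estimate follows.

Suppose $G_j(v)\ne0$ and let $x=x_j(v)$. Since $h_x<1$,
$$10m_x<\lambda^{d-1/2}+e_x\le\lambda^{d-1/2}+4m_x+36K^4f\big(B(x,6R)\setminus B(x,2K\lambda)\big).$$
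We have $f(B(v,\lambda))\le m_x$ and $d-s\ge2$. Lemma \ref{lem:heat} applies at $(v,\lambda)$ with $n=\lfloor K/L^d\rfloor$, for which $2^{-n}\lambda^{-s}\le\lambda^2$. Hence
$$G_j(v)\ls\lambda^{3/2}+K^{4+3s}\int_{|z|>K\lambda}f_*|z|^{-s}\d v_*\ls\lambda^{3/2}\,\frac{\D(B(v,L\lambda))}{f(B(v,\lambda))}.$$
Covering $B(y,L\lambda)$ by balls of radius $\lambda/2$ shows that $\int_{B(y,L\lambda)}f(v)/f(B(v,\lambda))\d v\ls1$ for every $y$. Fubini's theorem gives the second estimate.
\end{proof}

Next we show that the maps move slowly. The reason is that $m_x$ and $e_x$ are built from collision invariants.

\begin{lem}\label{lem:U}
Let $U=U_0$ and $\mathcal N=\mathcal N_0$, and let $E$ be the support of $U-\mathrm{id}$. For almost every $t$,
\begin{gather}
\int_{B_\beta}f(1+u^2)\Big(|\partial_tU|+\int\ind_{\mathcal N}\,f_*|z|^{-s}\d v_*\Big)\d v\ls\Xi\log^2X,\label{eq:U1}\\
\int_{B_\beta}f|\partial_tU|\ls\theta^{1/2}X,\qquad\iint_{v\in B_\beta}\big(\eta\ind_{\mathcal N}+(1-\eta)\ind_{v\in E}\big)F|z|^{-s}\ls\theta X.\label{eq:U2}
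\end{gather}
\end{lem}

\begin{proof}
Let $x\in B_{\beta+\theta/4}$ be active at level $j$. Let $\mathcal B_x$ be the set of pairs $(v,v_*)\notin B(x,3R)^2$ which belong to $\mathcal N_{j^*}$ or satisfy $|z|\ge\lambda_{j^*}$. Set
$$w_x=\iint_{\mathcal B_x}\phi_x(v)F|z|^{-s},$$
and let $W_j$ be the sum of $w_x$ over all such $x$.

\smallskip\noindent\textit{1) Estimate of $W_j$.}
Let $P_x=\int_{|v-x|>R}f|v-x|^{-s}$. By \eqref{eq:core}, Lemma \ref{lem:heat} applies with radius $10K\lambda$ and $n=\lfloor K^2/(10L^d)\rfloor$. It gives
$$m_xP_x\ls K^2\lambda^2\,\D(B(x,R)).$$
We also have the trivial bound $m_xP_x\ls\lambda^{-s}Nm_x$.

The points $v\in B(x,2R)$ contribute $\ls m_xP_x$ to $w_x$. The other points $v$ have $\phi_xf$-mass $\ls\min(m_x,R^sP_x)$. For each of them, by \eqref{eq:static} and the bound $f(B(x,12R))\ls m_x+R^sP_x$,
$$\int\ind_{\mathcal B_x}f_*|z|^{-s}\d v_*\ls\lambda_{j^*}^{-s}(m_x+R^sP_x)+\sum_{i>j^*}G_i(v).$$
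Therefore
$$w_x\ls K^{(A+3)s}m_xP_x+\sum_{i>j^*}\int_{B(x,6R)}fG_i .$$
The balls $B(x,6R)$ overlap $O(K^{3d})$ times, and $G_i\le\lambda_i^{-s}$ on $B_6$. Since $\min(\lambda^{3/2}X,\lambda^{-s}N)\le\lambda^{5/4}X^{1-2\sigma}N^{2\sigma}$, summation over $x$ and $i$ gives
\begin{equation}\label{eq:W}
W_j\ls\lambda_j\,\Xi^2/X .
\end{equation}

\noindent\textit{2) Time derivatives.}
Both $m_x$ and $e_x$ have the form $\int f\psi$ with $\psi=\pi\phi_x$, where $\pi=1$ or $\pi=|v-x|^2/(K\lambda)^2$. In both cases
$$|\nabla\psi|\ls K\lambda^{-1}\phi_x^{1/2},\qquad|\partial_t\psi|\ls K\lambda^{-1}|\partial_tU_{j^*}|\,\ind_{B(x,6R)} .$$
If $(v,v_*)\notin\mathcal B_x$, then $\psi$ is the same constant multiple of $\pi$ near $v$ and near $v_*$, so that $a(z)(\nabla\psi-\nabla\psi_*)=0$. The set of pairs where this last identity holds is symmetric, and its contribution to $\iint\eta F\,\nabla\psi\cdot a(\nabla u-\nabla u_*)$ vanishes by exchanging $v$ and $v_*$. All pairs with $\eta\ne1$ lie in $\mathcal B_x$. Thus \eqref{eq:weak}, \eqref{eq:far} and the Cauchy-Schwarz inequality yield
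$$|\dot m_x|+|\dot e_x|\ls\frac K\lambda\Big(w_x^{1/2}\,\D(B(x,6R))^{1/2}+\int_{B(x,6R)}f|\partial_tU_{j^*}|\Big).$$
Moreover $m_x|\dot\omega_x|\ls\sum_{x'}(|\dot m_{x'}|+|\dot e_{x'}|)$, where $x'$ runs over the group of $x$. Set
$$\beta_j=\beta+10\sum_{0\le i<j}R_i,\qquad Z_j=\rho_j\sum_{x\in\lambda_j\mathbb Z^d\cap B_{\beta_j}}m_x|\dot\omega_x| .$$
For $i>j$ we have $\int_{B_{\beta_j+8R_j}}fV_i\le Z_i$. Using \eqref{eq:dtU} and \eqref{eq:W}, we find
$$Z_j\ls K_j^{4d+3}\Big(\lambda_j^{1/2}\,\Xi+\sum_{i>j^*}Z_i\Big).$$
Let $Z=\max_j\lambda_j^{-1/4}Z_j$, which is finite. The last sum is $\ls\lambda_{j^*}^{1/4}Z\le K_j^{-4d-4}\lambda_j^{1/4}Z$. Hence $Z\ls\Xi+\theta^{2\e}Z$, and for $\theta_0$ small
\begin{equation}\label{eq:Z}
Z_j\ls\lambda_j^{1/4}\,\Xi .
\end{equation}

\noindent\textit{3) Conclusion.}
On $B_\beta$ we have $V_j\le\lambda_j^{-d}Z_j$ by \eqref{eq:core}, and $\int_{B_\beta}fV_j\le Z_j$. Lemma \ref{lem:log}, \eqref{eq:static} and \eqref{eq:Z} give
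$$\int_{B_\beta}f(1+u^2)(V_j+G_j)\ls\lambda_j^{1/8}\,\Xi\log^2X .$$
Together with \eqref{eq:far} and $\mu_0\le N$, this proves \eqref{eq:U1}. The first bound in \eqref{eq:U2} follows from \eqref{eq:Z}. By \eqref{eq:static}, the term with $\eta\ind_{\mathcal N}$ is $\ls\theta^{-2s}+\theta^3X\ls\theta X$. Finally, $E$ is covered by the closed balls of radius $R_j$ about the active points, so the remaining term is at most $\sum_jW_j\ls\theta^2X$.
\end{proof}

\subsection{The local entropy inequality}

\begin{lem}\label{lem:entropy}
If $\theta=\tau^{\frac1{2s+2}}\le\theta_0$, then $\displaystyle\int_{\tau/2}^\tau\big(N+\D(B_3)\big)\d t\ls|\log\tau|^{8/\sigma}$.
\end{lem}

\begin{proof}
Let $\theta_n=2^{-n}\theta$, $r_n=4-2^{-n}$ and $t_n=2^{-n-1}\tau$. Denote by $N_n,\D_n$ the objects associated with $\theta_n$, and set
$$Y_n=\int_{t_n}^\tau\big(N_n+\D_n(B_{r_n})\big)\d t .$$
We have $1\le\tau N_n\ls C^n$. From $|\nabla u-\nabla u_*|_a^2\le2|\nabla u|_a^2+2|\nabla u_*|_a^2$ and the monotonicity of $\eta_0$, we get
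\begin{equation}\label{eq:compare}
\D_n(B_{r_n})\ls\D_{n+1}(B_{r_n+\theta_n}).
\end{equation}
The same inequality shows that $Y_n\le C_fC^n$ for some finite $C_f$ depending on $f$.

Fix $n$, and carry out the preceding construction with $\theta_{n+1}$ and $\beta=r_{n+1}-\theta_{n+1}$. Then $Y_{n+1}=\int_{t_{n+1}}^\tau X\d t$. Let $\chi=\chi_0\circ U$, where the cutoff $\chi_0$ equals $1$ on $B_{r_n+3\theta_n}$, is supported in $B_{\beta-\theta_n}$, and satisfies $|\nabla\chi_0|\ls2^n$. Formula \eqref{eq:weak} with $\psi=\chi^2u$ gives, after symmetrization,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\chi^2f(u-1)&+\frac12\iint\eta F|\chi\nabla u-\chi_*\nabla u_*|_a^2+\iint(1-\eta)F\chi^2|\nabla u|_a^2\\
={}&\int f(u-1)\,\partial_t\chi^2+\frac12\iint\eta(\chi-\chi_*)^2\,\nabla f\cdot a\nabla f_*\\
&-2\iint F\chi u\,\nabla\chi\cdot ag+\iint(1-\eta)f_*\,b\cdot\big(\chi^2\nabla f+2fu\chi\nabla\chi\big).
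\end{align*}
Call $J_1,\dots,J_4$ the terms on the right. In $J_2$ we integrate by parts in $v$ and in $v_*$. Because of the factor $(\chi-\chi_*)^2$, the singularity at $z=0$ produces no extra term. The new integrand vanishes unless $v\in B_\beta$ and $(v,v_*)\in\mathcal N$, and it is $\ls4^nF|z|^{-s}$. So \eqref{eq:U1} gives $|J_1|+|J_2|\ls4^n\Xi\log^2X$.

If $\nabla\chi(v)\ne0$, then $(v,v_*)\in\mathcal N$ for all $v_*\neq v$. Hence $|J_3|\ls2^n(X\Xi)^{1/2}\log X$, again by \eqref{eq:U1}. After integrating its first part by parts, $|J_4|\ls2^nN\log^2X$ by \eqref{eq:far} and Lemma \ref{lem:log}. That lemma also gives
$$-C\le\int\chi^2f(u-1)\ls\log^2X .$$

Multiply the identity by the function of time which increases linearly from $0$ to $1$ on $[t_{n+1},t_n]$ and equals $1$ afterwards. Its derivative is $\ls2^nN$. Since $\chi=1$ on $B_{r_n+2\theta_n}$, integration in time and \eqref{eq:compare} yield
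$$Y_n\ls C^n\int_{t_{n+1}}^\tau X^{1-\frac\sigma2}N^{\frac\sigma2}\log^2X\d t\ls C^n|\log\tau|^2\,Y_{n+1}^{1-\frac\sigma4}.$$
In the last step we used $\log X\ls(X/N)^{\sigma/8}\log N$ and H\"older's inequality, and enlarged $C$. Iterating this inequality, and recalling that $Y_n\le C_fC^n$, we obtain $Y_0\ls|\log\tau|^{8/\sigma}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transport}]
Let $\|\varphi\|_{\mathscr C^2}=1$. The left side of \eqref{eq:transport} is $O(1)$, so we may assume $\theta=\tau^{1/(2s+2)}\le\theta_0$. Take $\beta=2$ and $\psi=\varphi\circ U$. By \eqref{eq:weak},
$$\frac{\mathrm d}{\mathrm dt}\int f\psi=\int f\partial_t\psi-\iint\eta F\,\nabla\psi\cdot a(\nabla u-\nabla u_*)-\iint(1-\eta)F\,\nabla\psi\cdot(a\nabla u-b).$$
By \eqref{eq:U2} and the Cauchy-Schwarz inequality, the first two terms are $O(\theta^{1/2}X)$. So is the error made by replacing $\psi$ with $\varphi$ in the third term. After this replacement, that term equals
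$$\iint(1-\eta)F\,(a:D^2\varphi+2b\cdot\nabla\varphi)=\int f\mathcal L\varphi+O(\theta^{-s-1}),$$
and $\theta^{-s-1}\le\theta X$. Since $|\psi-\varphi|\ls\theta$, Lemma \ref{lem:entropy} shows that the contribution of $[\tau/2,\tau]$ to \eqref{eq:transport} is
$$\ls\theta^{1/2}|\log\tau|^{8/\sigma}\ls\theta^{1/4}\le\tau^\sigma .$$
Assumption \eqref{eq:hyp} remains true with $2^{-i}\tau$ in place of $\tau$. Summing over $i\ge0$ ends the proof.
\end{proof}

\begin{rmq}\label{rmq:time}
Test functions depending on time are allowed, with $\|\varphi(\tau)\|_{\mathscr C^2}+\int_0^\tau\|\partial_t\varphi\|_{\mathscr C^2}\d t$ on the right side and $\partial_t+\mathcal L$ in place of $\mathcal L$. Indeed, if $\mathcal E_t[\cdot]$ is the error in \eqref{eq:transport} on $[0,t]$, the new error is $\mathcal E_\tau[\varphi(\tau)]-\int_0^\tau\mathcal E_t[\partial_t\varphi(t)]\d t$.
\end{rmq}

\section{From a supercritical bound to a subcritical bound}\label{sec:Morrey}

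Unless otherwise stated, constants now depend only on $d$ and on a lower bound for $s$. We measure the diffusivity at scale $R$ by
$$P(t,R)=\int f\,(R^2+|v|^2)^{-s/2}\d v,\qquad P^\sharp(t,R)=\int_{|v|>8R}f|v|^{-s}\d v\ls P(t,R).$$
By scaling, Proposition \ref{prop:transport} takes the following form. Suppose that, on an interval $[t_1,t_2]$ of length $h$,
\begin{equation}\label{eq:schyp}
f(t,B_{8R})\le\alpha R^s,\qquad\frac{\alpha^2h}{R^2}\le P^\sharp(t,R)\le\frac{R^2}h .
\end{equation}
Let $\varphi_R=\varphi(\cdot/R)$, and define $\mathcal L_R$ as $\mathcal L$, with $f\ind_{|v|>8R}$. Then
\begin{equation}\label{eq:sc}
\Big|\Big[\int f\varphi_R\Big]_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int f\mathcal L_R\varphi_R\Big|\ls\alpha R^s\Big(\frac{\alpha h}{R^2}\Big)^\sigma\|\varphi\|_{\mathscr C^2}.
\end{equation}

\subsection{Decay of the mass below a scale dominated by diffusion}

\begin{lem}\label{lem:decay}
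For each $c_1\in(0,1)$ there are $\e_1\in(0,1)$ and $C_1\ge1$ with the following property. If
\begin{equation}\label{eq:dechyp}
\tfrac12P_0\le P(t,\lambda)\le2P_0,\qquad f(t,B_\lambda)\le m_0\le\e_1P_0\lambda^s\qquad\text{for }t\in\Big[t_0-\frac{c_1\lambda^2}{P_0},t_0\Big],
\end{equation}
then $f(t_0,B_\rho)\le C_1m_0(\rho/\lambda)^{s+\frac12}$ for all $\rho\le\lambda$.
\end{lem}

\begin{proof}
By scaling, let $\lambda=P_0=1$ and $t_0=0$. We choose small constants $\omega$, then $\lambda_0\le\min(\frac18,\sqrt{c_1})$, then $\e_1$. With $\lambda_n=\lambda_0\omega^n$, it suffices to prove that
$$f(t,B_{8\lambda_n})\le m_n:=m_0\,\omega^{n(s+\frac12)}\qquad\text{for }t\in[-\lambda_n^2,0].$$
This holds for $n=0$. Assume it up to $n$, and set $\e'=\e_1(\omega\lambda_0)^{-s}$. On $[-\lambda_n^2,0]$ we have
$$\int_{8\lambda_n<|v|<1}f|v|^{-s}\ls m_0\lambda_0^{-s}+\sum_{j<n}m_j\lambda_{j+1}^{-s}\ls\e',\qquad\int_{|v|>1}f|v|^{-s}\simeq1 .$$
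Let $\mathbb M(t)=\int_{|v|>1}fa(v)\d v$. On $B_{\lambda_n}$, the second order coefficients of $\mathcal L_{\lambda_n}$ are $\mathbb M(t)+O(\e'+\lambda_0)$, and the first order ones are $O((\e'+\lambda_0)/\lambda_n)$.

Fix $t_2\in[-\lambda_{n+1}^2,0]$, and let $\bar h=\omega^{1/(2d)}$ and $t_1=t_2-\bar h\lambda_n^2\ge-\lambda_n^2$. Then \eqref{eq:schyp} holds with $R=\lambda_n$ and $\alpha=m_n\lambda_n^{-s}\le\e'$. Let $\mathcal G_t$ be the centered Gaussian measure with covariance $2\lambda_n^{-2}\int_t^{t_2}\mathbb M$. At $t=t_1$ this covariance has the form $(\operatorname{tr}\Sigma)\,\mathrm{Id}-\Sigma$, with $\Sigma\ge0$ and $\operatorname{tr}\Sigma\simeq\bar h$. Hence at least $d-1$ of its eigenvalues are $\simeq\bar h$.

Take smooth cutoffs $\ind_{B_{8\omega}}\le\psi\le\ind_{B_{9\omega}}$ and $\ind_{B_{1/2}}\le\chi\le\ind_{B_{3/4}}$, and set $\varphi(t)=\chi\,(\psi*\mathcal G_t)$. Then
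$$\varphi(t_2)=\psi,\qquad\varphi(t_1)\ls\big(\omega\bar h^{-1/2}\big)^{d-1}\le\omega^{s+\frac34}.$$
Moreover $(\lambda_n^2\partial_t+\mathbb M:D^2)\varphi$ contains only terms with derivatives of $\chi$, and is $O(\omega^{-1}e^{-1/(C\bar h)})$ by the Gaussian tail bound. From \eqref{eq:sc} and Remark \ref{rmq:time} we deduce
$$f(t_2,B_{8\lambda_{n+1}})\le m_n\Big(C\omega^{s+\frac34}+C\omega^{-1}e^{-1/(C\bar h)}+C_\omega\big((\e')^\sigma+\lambda_0\big)\Big).$$
With the constants chosen in the order indicated, this is at most $m_{n+1}$.
\end{proof}

\subsection{The Morrey estimate}
Set $k(x)=\br x^\g$ and $\ell(t,x)=\sqrt{t\,k(x)}$.

\begin{prop}\label{prop:Morrey}
There is $\delta>0$, depending only on $d$ and on a lower bound for $s$, such that in the setting of Theorem \ref{theo:main} with $T\le1$,
$$f(t,B(x,\rho))\le CM^{\frac{2r'}\delta}t^{-\vartheta}\,k(x)\rho^s\Big(\frac\rho{\ell(t,x)}\Big)^{1/5}$$
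for all $t\in(0,T]$, $x\in\R^d$ and $\rho\le1$. Here $C$ depends on $d,\g,r$, the mass and the energy.
\end{prop}

\begin{proof}
We require $\delta\le\min(\frac s2,2\sigma)$; one more condition appears in Step 2. Let $\Lambda_*$ be the best constant that can replace $CM^{2r'/\delta}$ in the statement. It is finite because $f$ is bounded in $\mathscr S$. Choose $(t_0,x,\rho)$ at which half of this supremum is exceeded, and set
$$\Lambda=\Lambda_*t_0^{-\vartheta},\qquad k=k(x),\qquad\ell=\ell(t_0,x),\qquad\alpha(R)=\Lambda k\,(R/\ell)^{1/5}.$$
Since $\Lambda_*\le\Lambda$, we may assume that $\Lambda$ exceeds any given constant depending on $d,\g,r$, the mass and the energy. We translate $x$ to the origin. With $I=[t_0-t_0/\Lambda,t_0]$, we have
\begin{equation}\label{eq:record}
f(t_0,B_\rho)\ge\tfrac12\alpha(\rho)\rho^s,\qquad f(t,B_R)\le2\alpha(R)R^s\quad(t\in I,\ R\le1).
\end{equation}
Conservation of mass and energy gives $P(t,R)\ge c_0k$ for $R\le1$, with $c_0$ depending on these two quantities.

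The definition of $\Lambda_*$ also bounds the balls with other centers. Summing over dyadic radii we get, for $t\in I$,
\begin{equation}\label{eq:pot}
\sup_{v\in\R^d}\int f_*|z|^{-s}\ls\frac\Lambda{t_0},\qquad\sup_{|v|\le R}\int f_*|z|^{-s}\ls P(t,R)+\alpha(R)+\frac{\Lambda R^2}{t_0}\quad(R>0).
\end{equation}
For $R\ge1$ the second bound follows from the first. The usual weak formulation
$$\frac{\mathrm d}{\mathrm dt}\int f\psi=\iint F\big(a:D^2\psi+b\cdot(\nabla\psi-\nabla\psi_*)\big)$$
then gives, for $\varphi\in\mathscr C^2_c(B_1)$,
\begin{equation}\label{eq:crude}
\Big|\frac{\mathrm d}{\mathrm dt}\int f\varphi_R\Big|\ls\|\varphi\|_{\mathscr C^2}f(t,B_R)\,\Theta(t,R),\qquad\Theta(t,R)=\frac{P(t,R)+\alpha(R)}{R^2}+\frac\Lambda{t_0}.
\end{equation}
Note that $\Theta$ decreases in $R$. By a dyadic partition of unity,
\begin{equation}\label{eq:dyadic}
P(t,R)=\sum_{i\ge0}(2^iR)^{-s}\int f\,\varphi^i\Big(\frac v{2^iR}\Big),\qquad\sum_{i\ge0}(2^iR)^{-s}f(t,B_{2^iR})\ls P(t,R),
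\end{equation}
where the $\varphi^i$ are bounded in $\mathscr C^2_c(B_1)$. In particular,
\begin{equation}\label{eq:dP}
|\partial_tP(t,R)|\ls P(t,R)\,\Theta(t,R).
\end{equation}

Let $c_1$ be small enough for Steps 1 and 2 below. It will not depend on $\delta$. Take $\e_1,C_1$ from Lemma \ref{lem:decay}, and fix $C_2$ with $4C_1C_2^{-3/10}<1$. Lemma \ref{lem:decay} and \eqref{eq:record} show that
\begin{equation}\label{eq:star}
\text{\eqref{eq:dechyp} cannot hold with $\lambda\in[C_2\rho,1]$ on a time interval contained in $I$.}
\end{equation}
Indeed, one could take $m_0\le2\alpha(\lambda)\lambda^s$ and deduce $f(t_0,B_\rho)\le2C_1(\rho/\lambda)^{3/10}\alpha(\rho)\rho^s$.

\smallskip\noindent\textit{Step 1: an upper bound on the diffusivity.} We claim that
\begin{equation}\label{eq:step1}
P(t_0,\rho)\ls\alpha(\rho)+\Lambda\rho^2/t_0 .
\end{equation}
If $C_2\rho>1$, this follows from \eqref{eq:pot}. Otherwise let $\lambda=C_2\rho$ and $P_0=P(t_0,\lambda)$, and suppose that $\e_1P_0\ge2(\alpha(\lambda)+\Lambda\lambda^2/t_0)$. The time interval in \eqref{eq:dechyp} is then contained in $I$. On it, \eqref{eq:dP} reads $|\partial_tP|\ls P(P+P_0)\lambda^{-2}$, which gives the first part of \eqref{eq:dechyp} for $c_1$ small. The second part follows from \eqref{eq:record}. This contradicts \eqref{eq:star}. Since $P(t_0,\rho)\le C_2^sP_0$, the claim follows.

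\smallskip\noindent\textit{Step 2: the diffusivity grows like a power.} We claim that
\begin{equation}\label{eq:step2}
\alpha(\rho)\gtrsim\min(1,c_0)\,\Lambda^\delta k .
\end{equation}
This is clear if $\rho\ge\ell\Lambda^{-4}$. Assume $\rho<\ell\Lambda^{-4}$. Let $\lambda$ minimize $R^\delta P(t_0,R)$ over $R\in[C_2\rho,\ell]$, and set $P_0=P(t_0,\lambda)\ge c_0k$. If $\lambda>\ell\Lambda^{-3}$, then
$$P(t_0,\rho)\ge P(t_0,C_2\rho)\ge(\Lambda/C_2)^\delta c_0k .$$
Since $\Lambda\rho^2/t_0\le\alpha(\rho)$ for $\rho\le\ell$, \eqref{eq:step1} gives the claim. It remains to exclude the case $\lambda\le\ell\Lambda^{-3}$, which we now assume. By the choice of $\lambda$,
\begin{equation}\label{eq:slow}
(\lambda/R)^\delta P_0\le P(t_0,R)\le P_0\qquad(\lambda\le R\le\ell).
\end{equation}
Let $h=c_1\lambda^2/P_0\le c_1t_0/\Lambda$. Let $J$ be the largest subinterval of $[t_0-h,t_0]$ ending at $t_0$ on which
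\begin{equation}\label{eq:boot}
|P(t,R)-P(t_0,R)|\le\tfrac12P(t_0,R)\qquad(\lambda\le R\le\ell).
\end{equation}
On $J$ we have $f(t,B_{8R})\ls P_0R^s$ and $P^\sharp(t,R)\ls P_0$ for all $R\ge\lambda$.

Let $\lambda\le R\le\Lambda\lambda$ and $R'=C_3R^2/\lambda\le\ell$, where $C_3$ is a large constant. By \eqref{eq:slow} and \eqref{eq:boot},
$$P(t,R')\ge\tfrac12C_3^{-s/2}(\lambda/R)^{2\delta}P_0,$$
while $B_{8R}$ contributes $\ls C_3^{-s}(\lambda/R)^sP_0$ to $P(t,R')$. Fixing $C_3$, we obtain $P^\sharp(t,R)\gtrsim(\lambda/R)^{2\delta}P_0$ on $J$. Hence, for $c_1$ small, \eqref{eq:schyp} holds on every subinterval of $J$, with $\alpha$ equal to
$$\alpha_R:=R^{-s}\sup_{t\in J}f(t,B_{8R})\ls P_0 .$$
The term containing $\mathcal L_R$ in \eqref{eq:sc} is $\ls\alpha_RR^sP_0hR^{-2}\|\varphi\|_{\mathscr C^2}$. Therefore
\begin{equation}\label{eq:osc}
\operatorname*{osc}_J\ R^{-s}\!\int f\varphi_R\ls c_1^\sigma(\lambda/R)^{2\sigma}\alpha_R\|\varphi\|_{\mathscr C^2}\qquad(\lambda\le R\le\Lambda\lambda).
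\end{equation}

Now let $R\in[\lambda,\ell]$ and consider the series \eqref{eq:dyadic}. By \eqref{eq:osc} and \eqref{eq:slow}, the terms with $2^iR\le\Lambda\lambda$ have total oscillation
$$\ls c_1^\sigma(\lambda/R)^{2\sigma}P_0\le c_1^\sigma P(t_0,R).$$
For the other terms we use \eqref{eq:crude}. Since
$$h\,\Theta(t,\Lambda\lambda)\ls c_1\big(\Lambda^{-2}+(c_0\Lambda)^{-1}+1\big)\ls c_1,$$
their total oscillation is $\ls c_1P(t_0,R)$. For $c_1$ small, \eqref{eq:boot} thus holds on $J$ with $\frac14$ in place of $\frac12$. By continuity, $J=[t_0-h,t_0]$, and the first part of \eqref{eq:dechyp} holds.

For the second part, consider
$$\mu=\sup_{t\in J}\ \sup_{R\ge\lambda}\ \frac\lambda R\,\frac{f(t,B_R)}{P_0R^s}\ls1 .$$
The radii $R\ge\lambda/\delta$ contribute $\ls\delta$. For $\lambda\le R\le\lambda/\delta$, \eqref{eq:slow} gives
$$R^{-s}f(t_0,B_{2R})\ls P(t_0,2R)-P(t_0,4R)\le P_0\big(1-(\lambda/4R)^\delta\big)\ls\delta P_0R/\lambda .$$
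Apply \eqref{eq:osc} at scale $2R\le\Lambda\lambda$ with $\ind_{B_{1/2}}\le\varphi\le1$, and note that $\alpha_{2R}\ls\mu P_0R/\lambda$. We find $\mu\ls\delta+c_1^\sigma\mu$, hence $\mu\ls\delta$ for $c_1$ small. We now fix $\delta$ so that this forces $\mu\le\e_1$. Then \eqref{eq:dechyp} holds, contradicting \eqref{eq:star}. This proves \eqref{eq:step2}.

\smallskip\noindent\textit{Step 3: use of the criterion.}
From here on, constants may depend on $c_0$. Let
$$h=\frac{c_2\rho^2}{\alpha(\rho)+\Lambda\rho^2/t_0},$$
with $c_2$ small. By \eqref{eq:dP}, the bound \eqref{eq:step1} persists on $[t_0-h,t_0]\subset I$. Also $f(t,B_{2\rho})\ls\alpha(\rho)\rho^s$ on $I$, by covering. So \eqref{eq:crude} and \eqref{eq:record} give $f(t,B_{2\rho})\ge\frac14\alpha(\rho)\rho^s$ on $[t_0-h,t_0]$.

By \eqref{eq:kappa}, $s-d+\frac dq=\frac{\kappa-2}{r'}-\frac2r$. Set $\bar\alpha=\alpha(\rho)/k$. Since $k\le1$ and $\rho k^{-1/2}=t_0^{1/2}\rho/\ell$,
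$$M\gtrsim k^{-\kappa/2}\alpha(\rho)\,\rho^{s-d+\frac dq}h^{\frac1r}\ge\bar\alpha\,\Big(t_0^{1/2}\,\frac\rho\ell\Big)^{\frac{\kappa-2}{r'}}\Big(\frac h{\rho^2}\Big)^{\frac1r}.$$
If $\rho\le\ell$, then $h/\rho^2\gtrsim1/\bar\alpha$. By \eqref{eq:step2}, $\bar\alpha\gtrsim\Lambda^\delta$ and $\rho/\ell=(\bar\alpha/\Lambda)^5\gtrsim\Lambda^{-5}$. Hence
$$M^{r'}\gtrsim\Lambda^{\delta-5(\kappa-2)}\,t_0^{\frac{\kappa-2}2}\ge\Lambda^{\frac\delta2}\,t_0^{\frac{\kappa-2}2}.$$
If $\ell<\rho\le1$, then $\bar\alpha\ge\Lambda$ and $h/\rho^2\gtrsim t_0/\Lambda$. Hence
$$M^{r'}\gtrsim\Lambda\,t_0^{\frac{\kappa-2}2+\frac1{r-1}}.$$
In both cases $\Lambda_*=\Lambda t_0^\vartheta\ls M^{2r'/\delta}$.
\end{proof}

\section{Propagation and appearance of \texorpdfstring{$L^p$}{Lp}-norms}\label{sec:Lp}

Constants may now depend on the quantities listed in Theorem \ref{theo:main}. We need a Morrey version of the $\e$-Poincar\'e inequality of \cite{GG,ABDL}.

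\begin{lem}\label{lem:Poincare}
Let $\Lambda\ge1$, $\bar t\in(0,1]$ and $\beta\in(0,1)$. Suppose that
\begin{equation}\label{eq:Mor}
f(B(x,\rho))\le\Lambda\,k(x)\rho^s\big(\rho/\ell(\bar t,x)\big)^\beta\qquad(x\in\R^d,\ \rho\le1).
\end{equation}
Then $V=1+c[f]+|\cdot|^{-s-1}*f$ satisfies, for $\e\in(0,1)$ and $\phi\in H^1(\R^d)$,
$$\int V\phi^2\le\e\int\br v^\g|\nabla\phi|^2+C_{\e,\beta}\,\frac{\Lambda^{2/\beta}}{\bar t}\int\phi^2 .$$
\end{lem}

\begin{proof}
Write $V=V_1+O(1)$, where $V_1$ is the contribution of $|z|<1$ to the two convolutions. On a unit cube, $k$ and $\ell=\ell(\bar t,\cdot)$ are essentially constant. By \eqref{eq:Mor} and a dyadic decomposition, the integral of $V_1$ over a ball of radius $\rho\ls1$ centered in this cube is $\ls\Lambda k\ell^{-\beta}\rho^{d-2+\beta}$.

On a subcube $Q$ of side $h$, with $\phi_Q$ the mean of $\phi$,
$$|\phi(v)-\phi_Q|^2\ls\Big(\int_Q\frac{|\nabla\phi(y)|}{|v-y|^{d-1}}\d y\Big)^2\ls h^{\beta/2}\int_Q\frac{|\nabla\phi(y)|^2}{|v-y|^{d-2+\beta/2}}\d y .$$
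Integrating against $V_1$ gives
$$\int_QV_1\phi^2\ls\Lambda k\,(h/\ell)^\beta\int_Q\big(|\nabla\phi|^2+h^{-2}\phi^2\big).$$
Tile each unit cube with $h$ comparable to a small multiple of $\ell(\e/\Lambda)^{1/\beta}$, and sum. Since $k/\ell^2=1/\bar t$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
For $w=\br v^m$ with $m\ge0$, integration by parts gives
\begin{multline*}
\frac{\mathrm d}{\mathrm dt}\int wf^p+\frac{4(p-1)}p\int w\,\mathcal A[f]\nabla f^{\frac p2}\cdot\nabla f^{\frac p2}\\
=\int f^p\Big((p-1)w\,c[f]+\mathcal A[f]:D^2w+2b[f]\cdot\nabla w\Big).
\end{multline*}
With $\phi^2=wf^p$, the right side is $\ls\int V\phi^2$. By \eqref{eq:coer} and Lemma \ref{lem:Poincare}, whenever \eqref{eq:Mor} holds we have
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}\int\phi^2+\frac1C\int\big|\nabla(\br v^{\frac\g2}\phi)\big|^2\le C\,\frac{\Lambda^{2/\beta}}{\bar t}\int\phi^2 .
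\end{equation}
By Proposition \ref{prop:Morrey}, applied on $[t-1,t]$ if $t>1$, the function $f(t)$ satisfies \eqref{eq:Mor} with
\begin{equation}\label{eq:param}
\bar t=\min(t,1),\qquad\beta=\tfrac15,\qquad\Lambda=CM^{2r'/\delta}\,\bar t^{\,-\vartheta}.
\end{equation}

\noindent\textit{Proof of (b).} Take $w=1$ and $y=\|f\|_p^p$. The Sobolev and H\"older inequalities give, as in \cite[Section 3.1]{ABDL},
$$\int\big|\nabla(\br v^{\frac\g2}f^{\frac p2})\big|^2\gtrsim\mathbf m_\nu^{-\frac{2p}{d(p-1)}}\,y^{1+\frac2{d(p-1)}}.$$
Let $h=\frac12\bar t\Lambda^{-10}$. On $[t-h,t]$, the coefficient on the right of \eqref{eq:energy} is $\ls1/h$. Solving the differential inequality on this interval, we get $y(t)\ls h^{-d(p-1)/2}\sup\mathbf m_\nu^p$. This is (b).

\smallskip\noindent\textit{Proof of (a).} Let $y=\|\br\cdot^{|\g|}f\|_{p_0}^{p_0}$. By H\"older's inequality, \eqref{eq:Mor} holds with
$$\bar t=1,\qquad\beta=\min\Big(\frac12,\ d-\frac d{p_0}-s\Big)>0,\qquad\Lambda=C(1+y).$$
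So \eqref{eq:energy}, with exponent $p_0$ and $m=p_0|\g|$, gives $y'\le C(1+y)^C$. Hence $y\le y(0)+1$ on an interval $[0,t_1]$ whose length is controlled by $y(0)$. Thus \eqref{eq:Mor} holds with controlled constants on $[0,t_1]$, and also on $[t_1,T]$ by \eqref{eq:param}. Gr\"onwall's lemma applied to \eqref{eq:energy} with $w=1$ gives (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Use the same $\delta=\delta_d<1$ for all $s\ge1$, and set $\g_d=-4-\delta_d/10$. Take $\kappa=2+\delta/10$ and $r=\infty$. For $\g>\g_d$ we have
$$\beta:=d-\frac dq=|\g|-\kappa\in(0,2).$$
Since $d\ge4$ and $|\g|<5$, \eqref{eq:Fisher} applies. Hardy's inequality for $\sqrt f$ gives $f(B(x,\rho))\ls\rho^2I(f_{\rm in})$. For $\rho\le1$ we also have $f(B(x,\rho))\ls\br x^{-n}\mathbf m_n$. Therefore
$$f(B(x,\rho))\ls\rho^\beta I(f_{\rm in})^{\frac\beta2}\big(\br x^{-n}\mathbf m_n\big)^{1-\frac\beta2}.$$
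Choosing $n(2-\beta)\ge\kappa|\g|$ and using the propagation of moments, we obtain a bound on $M$. Theorem \ref{theo:main}(b) concludes the proof.
\end{proof}

\section{Further comments}\label{sec:comm}

\subsection{About the weight}
The weight in $M$ can be traded for moments of $f_{\rm in}$. Assume only a bound on $f$ in $L^r([0,T];\mathcal M^q)$, with \eqref{eq:kappa} and $2\le\kappa<2+\delta/10$. For $\e\in(0,1)$ and $\rho\le1$,
$$f(B(x,\rho))\ls\big(\rho^{d-d/q}\|f\|_{\mathcal M^q}\big)^{1-\e}\big(\br x^{-n}\mathbf m_n\big)^\e .$$
This is a bound with weight $\br\cdot^{n\e}$, time exponent $r/(1-\e)$, and a parameter $\kappa_\e\in(\kappa,|\g|)$ which tends to $\kappa$ as $\e\to0$. Theorem \ref{theo:main} applies to it for $\e$ small and $n$ large.

\subsection{About the range of $\kappa$}
The most desirable statement is Theorem \ref{theo:main} up to $\kappa=|\g|$. For $r=\infty$ its hypothesis would reduce to a moment bound, and blow-up would be excluded for all $d$ and $\g$. We neither prove nor disprove this. The number $\delta$ is computable, since no compactness argument is used, but it is small. Step 2 of Proposition \ref{prop:Morrey} needs a scale at which the diffusion created by the larger scales dominates the local collisions. A concentration whose diffusivity grows like a large power need not have such a scale, and excluding it would require a different argument.

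\end{document}
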